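\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{problem}{Open Question}

\newcommand{\MM}{\mathrm{MM}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cf}{\mathrm{cf}}

\title{Singular Cardinals and the Compactness of Magidor--Malitz Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Under diamond principles, Magidor--Malitz logic is countably compact and axiomatizable at successors of regular cardinals, by theorems of Magidor, Malitz and Shelah. We reduce the corresponding problem for a singular strong limit cardinal $\lambda$ to its cofinality. In ZFC, the logic is countably compact at $\lambda$ if and only if it is countably compact at $\cf(\lambda)$, and in that case it is axiomatizable at $\lambda$ if and only if it is axiomatizable at $\cf(\lambda)$. Thus $\diamondsuit$ implies compactness and axiomatizability at $\beth_{\omega_1}$, and compactness at $\beth_{\omega_1}$ is independent of ZFC. We also prove in ZFC a transfer theorem between singular cardinals of the same uncountable cofinality.
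\end{abstract}

\section{Introduction.}

A subset $X$ of a structure is {\bf homogeneous} for $\varphi(x_1,\dots,x_n;\bar b)$ if $\varphi(\bar a;\bar b)$ holds for every $n$-tuple $\bar a$ of distinct elements of $X$. Magidor--Malitz logic adds to first order logic a quantifier $Q^n$ for each $n\geq 1$. In the {\bf $\kappa$-interpretation}, the formula $Q^nx_1\dots x_n\,\varphi$ asserts that $\varphi$ has a homogeneous set of cardinality $\kappa$. We write $\MM(\kappa)$ for the resulting logic. So $Q^1$ means `there are at least $\kappa$ many', while $Q^2$ can already say that a tree has no chain and no antichain of size $\kappa$.

A {\bf $\kappa$-model} of a theory is a structure of cardinality $\kappa$ which satisfies the theory in the $\kappa$-interpretation. $\MM(\kappa)$ is {\bf $\nu$-compact} if a theory of size at most $\nu$ has a $\kappa$-model whenever all its finite subsets do. Fix a recursive vocabulary with infinitely many symbols of each arity, and let $\Val(\kappa)$ be the set of its sentences whose negations have no $\kappa$-model. The logic is {\bf axiomatizable} if $\Val(\kappa)$ is recursively enumerable (r.e.). The basic problem about these logics is the following.

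\begin{question}\label{general}
For which cardinals $\kappa$ is $\MM(\kappa)$ countably compact? For which is it axiomatizable?
\end{question}

\noindent
For regular cardinals there are three principal results. (See also [ShV\"a 06].)

\begin{theorem}\label{mm} (Magidor, Malitz [MaMa 77])
Assume $\diamondsuit$. Then $\MM(\aleph_1)$ is countably compact and axiomatizable, and $\Val(\aleph_1)\subseteq\Val(\sigma)$ for every regular uncountable $\sigma$.
\end{theorem}

\begin{theorem}\label{sh} (Shelah; see [HaLaSh 93])
Assume $V=L$, and let $\sigma$ be the successor of a regular cardinal. Then $\MM(\sigma)$ is countably compact, and $\Val(\sigma)=\Val(\aleph_1)$.
\end{theorem}

\begin{theorem}\label{absh} (Abraham, Shelah [AbSh 93])
It is consistent with ZFC that $\MM(\aleph_1)$ is not countably compact.
\end{theorem}

\noindent
For singular cardinals, the closest earlier work we know is Keisler's [Ke 68]. He proved that the logic with $Q^1$ alone is countably compact and axiomatizable at every singular strong limit cardinal, with the same valid sentences at all of them. His models are generated by blocks of indiscernibles. His construction keeps prescribed definable sets small, but it does not prevent large homogeneous sets, which need not be definable. We address Question \ref{general} at singular cardinals for the full logic, and prove two theorems.

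\bigskip\noindent
{\bf Theorem \ref{main}:} Let $\lambda$ be a singular strong limit cardinal of cofinality $\sigma$. For every infinite $\nu$, $\MM(\lambda)$ is $\nu$-compact if and only if $\MM(\sigma)$ is. If these logics are countably compact, then one is axiomatizable if and only if the other is.

\bigskip\noindent
{\bf Theorem \ref{transfer}:} Let $\lambda=\beth_\delta$ be singular of uncountable cofinality $\sigma$, where $\xi+(2^\sigma)^+<\delta$ for all $\xi<\delta$. A theory of size less than $\sigma$ which has a $\lambda$-model has a $\kappa$-model for every singular $\kappa$ of cofinality $\sigma$.

\bigskip\noindent
Both are theorems of ZFC. The first, combined with the results above, gives a completeness theorem at $\beth_{\omega_1}$ under $\diamondsuit$. We prove nothing new about Question \ref{general} at regular cardinals.

Both proofs use a structure of size $\sigma$, the {\bf skeleton}, which records how $\sigma$ blocks of indiscernibles are related to one another. The absence of large homogeneous sets in the model generated by the blocks turns out to be expressible by Magidor--Malitz sentences about the skeleton. The use of blocks comes from Keisler, and the blocks are obtained by the canonization lemma of Erd\H os, Hajnal and Rado [ErHaRa 65]. That lemma handles only tuples of bounded length. In the first theorem, compactness at $\sigma$ removes the bound. In the second, Morley's method [Mo 65] does.

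Theories and vocabularies are identified with sets of sentences and symbols, and $\beth_\gamma(\chi)$ denotes the $\gamma$th iterated exponential of $\chi$. We use the downward L\"owenheim--Skolem theorem in this form: a structure of size at least $\kappa$, in a vocabulary of size at most $\kappa$, has an $\MM(\kappa)$-elementary substructure of size $\kappa$. (Close under witnesses, including homogeneous sets.) For convenience we allow $0$-ary relation symbols.

\section{The Cofinality Problem.}

Unlike $Q^1$, the higher quantifiers detect the cofinality of a singular cardinal.

\begin{proposition}\label{down}
There are a sentence $\psi_0$ and a recursive translation $\varphi\mapsto\varphi^\flat$ with the following property. If $\kappa$ is singular, $\sigma=\cf(\kappa)$ and $|T|\leq\sigma$, then $T$ has a $\sigma$-model if and only if $\{\psi_0\}\cup\{\varphi^\flat:\varphi\in T\}$ has a $\kappa$-model.
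\end{proposition}

\noindent
{\bf Proof:} We may assume that $T$ is relational. Add a unary predicate $U$, a binary predicate $E$, and unary functions $f_0,f_1$. Consider structures $A$ of size $\kappa$ in which
\begin{itemize}
\item $z\mapsto(f_0z,f_1z)$ is a bijection from $A$ onto $U\times A$, and
\item $E$ is an equivalence relation satisfying $\forall y\,\neg Q^1x\,(xEy)$ and $\neg Q^2xy\,\neg(xEy)$.
\end{itemize}
There are fewer than $\kappa$ classes, each of size less than $\kappa$. So their sizes are unbounded in $\kappa$. Let $\tilde Q^n\bar x\,\varphi$ abbreviate
\begin{align*}
Q^{n+1}z_0\dots z_n\,\big[&(f_0z_0=f_0z_1\to f_1z_0\,E\,f_1z_1)\ \wedge\\
&(f_0z_1,\dots,f_0z_n\mbox{ are distinct}\to\varphi(f_0z_1,\dots,f_0z_n))\big].
\end{align*}
This holds exactly when $\varphi$ has a homogeneous subset of $U$ of size $\sigma$. Indeed, if $Z$ is a witness, then $f_1$ maps each fibre of $f_0\restriction Z$ injectively into one $E$-class. So $f_0[Z]$ has size at least $\sigma$, and it is homogeneous for $\varphi$. Conversely, suppose that $\{x_i:i<\sigma\}\subseteq U$ is homogeneous, enumerated without repetition. Choose classes $C_i$ whose sizes are cofinal in $\kappa$. Then $\{z:\exists i\,(f_0z=x_i\wedge f_1z\in C_i)\}$ is a witness.

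Let $\psi_0$ express the two conditions above together with $\tilde Q^1x\,(x=x)$. Obtain $\varphi^\flat$ by relativizing the first order quantifiers to $U$ and replacing each $Q^n$ by $\tilde Q^n$. In a $\kappa$-model of $\psi_0$, we have $|U|\geq\sigma$, and $\varphi^\flat$ says that $U$ satisfies $\varphi$ in the $\sigma$-interpretation. Every structure of size $\sigma$ occurs as such a $U$. The L\"owenheim--Skolem theorem finishes the proof. \hfill$\Box$

\begin{corollary}\label{easy}
Let $\kappa$ be singular of cofinality $\sigma$. Then $\Val(\sigma)$ is many-one reducible to $\Val(\kappa)$. If $\MM(\kappa)$ is $\nu$-compact, then $\nu<\sigma$ and $\MM(\sigma)$ is $\nu$-compact. If $\sigma=\omega$, then $\MM(\kappa)$ is neither countably compact nor axiomatizable.
\end{corollary}

\noindent
{\bf Proof:} The proposition gives the reduction, and it transfers $\nu$-compactness from $\kappa$ to $\sigma$ for $\nu\leq\sigma$. But $\MM(\sigma)$ is not $\sigma$-compact: put $\sigma$ distinct constants in a predicate $R$ and assert $\neg Q^1x\,R(x)$. Finally, one sentence of $\MM(\aleph_0)$ characterizes the standard model of arithmetic. \hfill$\Box$

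\medskip\noindent
So every failure of compactness at the cofinality is inherited.

\begin{question}
{\bf (Cofinality Problem)} At a singular strong limit cardinal, are these the only failures?
\end{question}

\subsection{A positive answer.}

\begin{theorem}\label{main}
Let $\lambda$ be a singular strong limit cardinal of cofinality $\sigma$. For every infinite $\nu$, $\MM(\lambda)$ is $\nu$-compact if and only if $\MM(\sigma)$ is. If these logics are countably compact, then one is axiomatizable if and only if the other is.
\end{theorem}

\noindent
In Section \ref{skeletons} we attach to each theory $T$ a theory $\Sk(T)$ of size $|T|+\aleph_0$. It does not depend on any cardinal, and $\Sk(\{\psi\})$ is r.e., uniformly in the sentence $\psi$. We will prove that it has these two properties.

\begin{lemma}\label{extract}
Let $\lambda$ be a singular strong limit cardinal of uncountable cofinality $\sigma$. If every finite subset of $T$ has a $\lambda$-model, then every finite subset of $\Sk(T)$ has a $\sigma$-model.
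\end{lemma}

\begin{lemma}\label{stretch}
Let $\kappa$ be any singular cardinal of cofinality $\sigma>|T|+\aleph_0$. If $\Sk(T)$ has a $\sigma$-model, then $T$ has a $\kappa$-model.
\end{lemma}

\noindent
{\bf Proof of Theorem \ref{main}:} The implications from $\lambda$ to $\sigma$ are in Corollary \ref{easy}. Suppose that $\MM(\sigma)$ is $\nu$-compact, so that $\aleph_0\leq\nu<\sigma$. Let $|T|\leq\nu$, and let every finite subset of $T$ have a $\lambda$-model. By Lemma \ref{extract} and compactness, $\Sk(T)$ has a $\sigma$-model. By Lemma \ref{stretch}, $T$ has a $\lambda$-model.

If $\MM(\sigma)$ is countably compact, the two lemmas also give
\begin{equation}\label{val}
\psi\in\Val(\lambda)\iff\neg\bigwedge\Sigma\in\Val(\sigma)\mbox{ for some finite }\Sigma\subseteq\Sk(\{\neg\psi\}).
\end{equation}
(The symbols of $\Sigma$ are renamed effectively into the fixed vocabulary.) Hence $\Val(\lambda)$ is r.e.\ if $\Val(\sigma)$ is. \hfill$\Box_{\ref{main}}$

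\begin{corollary}
Assume $\diamondsuit$. Then $\MM(\lambda)$ is countably compact and axiomatizable for every strong limit cardinal $\lambda$ of cofinality $\omega_1$, and all these $\lambda$ have the same set $\Val(\lambda)$. If $V=L$, the same is true of the class of all singular cardinals whose cofinality is the successor of a regular cardinal.
\end{corollary}

\noindent
{\bf Proof:} Use Theorems \ref{mm}, \ref{sh} and \ref{main}. By (\ref{val}), $\Val(\lambda)$ depends only on $\Val(\sigma)$. \hfill$\Box$

\begin{corollary}
The countable compactness of $\MM(\beth_{\omega_1})$ is independent of ZFC.
\end{corollary}

\noindent
{\bf Proof:} It is equivalent to that of $\MM(\aleph_1)$. Apply Theorems \ref{mm} and \ref{absh}. \hfill$\Box$

\section{Skeletons: describing homogeneous sets at the cofinality.}\label{skeletons}

We first remove the positive uses of the quantifiers, in the manner of Fuhrken [Fu 64]. For each subformula $\chi(\bar y)=Q^n\bar x\,\varphi(\bar x,\bar y)$ of a sentence of $T$, add a relation symbol $S_\chi(\bar y)$ and a function symbol $F_\chi(x,\bar y)$. Let $\varphi^\circ$ be the first order formula obtained from $\varphi$ by replacing each maximal subformula $\chi$ of this kind by $S_\chi$. Let $T^*$ be the first order theory consisting of
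\begin{itemize}
\item the sentences $\psi^\circ$, for $\psi\in T$;
\item for each $\chi$, the sentence `whenever $S_\chi(\bar y)$ holds, $F_\chi(\cdot,\bar y)$ is injective and its range is homogeneous for $\varphi^\circ(\bar x;\bar y)$';
\item axioms for built-in Skolem functions.
\end{itemize}
Let $\Gamma$ be the set of the formulas $\neg S_\chi(\bar y)\wedge\varphi^\circ(\bar x,\bar y)$. A structure $A$ is {\bf thin} for $\gamma(\bar x;\bar y)\in\Gamma$ if no $\gamma(\bar x;\bar b)$, with $\bar b$ from $A$, has a homogeneous set of size $|A|$.

Suppose that a model of $T^*$ has size $\kappa$ and is thin for every member of $\Gamma$. By induction on subformulas, each $S_\chi$ is equivalent in it to $\chi$. So it is a $\kappa$-model of $T$. Conversely, every $\kappa$-model of $T$ expands to a model of $T^*$ which is thin for $\Gamma$. If only the finite subsets of $T$ have $\kappa$-models, we still get, for any finite $T_0\subseteq T^*$ and $\Gamma_0\subseteq\Gamma$, a model of $T_0$ of size $\kappa$ which is thin for $\Gamma_0$.

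\begin{definition}
An {\bf array} in a structure $A$ is a family $(H_i:i\in I)$ of pairwise disjoint infinite subsets of $A$, the {\bf blocks}, each carrying a well-ordering. An element of the array is specified by a block index and a position in that block.

Two tuples $((i_l,v_l))_{l<m}$ and $((i_l,v'_l))_{l<m}$, with the same block indices and with positions from any linear orders, are {\bf similar} if
$$v_l\leq v_{l'}\iff v'_l\leq v'_{l'}\qquad\mbox{whenever }i_l=i_{l'}.$$
The array is {\bf $m$-indiscernible} if similar tuples from it of length at most $m$ satisfy the same first order formulas in $A$.
\end{definition}

\noindent
Nothing is required of tuples that use different blocks.

We need a normal form for long sequences of tuples of positions. For $p,q<\omega$ and an ordinal $\xi$, put
$$w(p,q;\xi)=\begin{cases}(p,\xi,q)&\mbox{if $p$ is odd,}\\(p,0,q)&\mbox{if $p$ is even,}\end{cases}$$
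and order these triples lexicographically. The comparison of $w(p,q;\xi)$ with $w(p',q';\eta)$ depends only on $p,q,p',q'$ and on the comparison of $\xi$ with $\eta$.

\begin{lemma}\label{normal}
Let $\mu$ be regular and uncountable. Every $\mu$-sequence of $m$-tuples of ordinals has a subsequence $\langle(\zeta^\xi_l)_{l<m}:\xi<\mu\rangle$ for which there are $p_l,q_l<\omega$ such that
$$\zeta^\xi_l\leq\zeta^\eta_{l'}\iff w(p_l,q_l;\xi)\leq w(p_{l'},q_{l'};\eta)$$
for all $\xi,\eta<\mu$ and $l,l'<m$. In particular, coordinate $l$ is constant if $p_l$ is even, and strictly increasing if $p_l$ is odd.
\end{lemma}

\noindent
{\bf Proof:} Thin the sequence so that all tuples have the same order type, and each coordinate is constant or strictly increasing. Give a constant coordinate with value $\beta$ the key $(\beta,1)$, and an increasing coordinate with supremum $\beta$ the key $(\beta,0)$. Order the keys lexicographically. After an initial segment of the sequence is deleted, every value of a coordinate lies below every value of any coordinate with a larger key.

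If $(\beta,0)$ is a key, then $\cf(\beta)=\mu$. So we can thin again and arrange that, among the coordinates with this key, all values in an earlier tuple lie below all values in a later tuple.

Let $k_l$ be the rank of the key of $l$ among the keys. Put $p_l=2k_l$ if coordinate $l$ is constant, and $p_l=2k_l+1$ otherwise. Let $q_l$ be the rank of $\zeta^0_l$ in $\{\zeta^0_{l'}:l'<m\}$. \hfill$\Box$

\subsection{The Axioms.}

The vocabulary of $\Sk(T)$ has a binary relation $<$, unary functions $g_j$ for $j<\omega$, and an $m$-ary relation $P_{\varphi,\bar k}$ for each $m\geq1$, each first order formula $\varphi(x_0,\dots,x_{m-1})$ in the vocabulary of $T^*$, and each $\bar k\in\omega^m$. The intended meaning of $P_{\varphi,\bar k}(i_0,\dots,i_{m-1})$ is that $\varphi$ holds when each $x_l$ is the $k_l$th element of block $i_l$. There are three groups of axioms.

\medskip\noindent
{\bf (S1)} The relation $<$ is a linear order, and $\forall y\,\neg Q^1x\,(x<y)$. For each $d$, every $d$-tuple has the form $(g_0(u),\dots,g_{d-1}(u))$.

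\medskip
For a set $I$, take constants $c_{i,k}$ for $i\in I$ and $k<\omega$. Let $\Ind(I)$ consist of $T^*$, the sentences saying that these constants are distinct, and the sentences $\varphi(\bar c)\leftrightarrow\varphi(\bar c')$ for similar tuples $\bar c,\bar c'$. The {\bf reading} of a literal $\pm P_{\varphi,\bar k}(i_0,\dots,i_{m-1})$ is the sentence $\pm\varphi(c_{i_0,k_0},\dots,c_{i_{m-1},k_{m-1}})$.

\medskip\noindent
{\bf (S2)} Let $I$ be a finite set of variables, and let $\Lambda$ be a finite set of such literals in these variables. If the readings of the members of $\Lambda$ are jointly inconsistent with $\Ind(I)$, include the axiom that no assignment of distinct elements to the variables in $I$ satisfies $\Lambda$.

\medskip
By first order compactness, if $B$ satisfies (S2), then the readings of all literals true in $B$ are jointly consistent with $\Ind(B)$.

The third group forbids large homogeneous sets. Such a set will be arranged in $\sigma$ rows. Finitely many {\it root\/} blocks are shared by all rows, and each row also has finitely many {\it private\/} blocks.

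\begin{definition}
A {\bf template} consists of
\begin{description}
\item[ i ] a formula $\gamma(x_1,\dots,x_n;\bar y)\in\Gamma$, and a term $t(v_0,\dots,v_{m-1})$ of the vocabulary of $T^*$;
\item[ ii ] numbers $e\geq0$ and $d\geq1$, and for each coordinate $l<m$ a label, which is either `root $j$' with $j<e$, or `private $j$' with $j<d$;
\item[ iii ] numbers $p_l,q_l<\omega$ for $l<m$;
\item[ iv ] a tuple $\bar s$ of terms, of the same length as $\bar y$, using only variables $v_l$ such that $l$ is a root coordinate and $p_l$ is even.
\end{description}
\end{definition}

\noindent
Given a template, block indices $\bar r=(r_0,\dots,r_{e-1})$ and $u$, and ordinals $\alpha,\xi$, let $\bar c(u,\alpha,\xi)$ be the $m$-tuple of (block, position) pairs whose $l$th entry is
$$\begin{array}{ll}
\big(r_j,\ w(p_l,q_l;\alpha)\big)&\mbox{if $l$ has the label `root $j$',}\\[2pt]
\big(g_j(u),\ w(p_l,q_l;\xi)\big)&\mbox{if $l$ has the label `private $j$'.}
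\end{array}$$
Put $N=\max(n,2)$. Let $h$ be the first order formula, in $m$-tuples of variables $\bar v_{\alpha,\xi}$ for $\alpha,\xi<N$, which says:
\begin{quote}
the $N^2$ elements $t(\bar v_{\alpha,\xi})$ are distinct, and they form a homogeneous set for $\gamma(\bar x;\bar s(\bar v_{0,0}))$.
\end{quote}
Now regard $\bar r$ and $u_0,\dots,u_{N-1}$ as variables. Concatenate the tuples $\bar c(u_\alpha,\alpha,\xi)$ for $\alpha,\xi<N$. Let $\bar\imath$ list the block indices of this long tuple; they are terms in $\bar r,\bar u$. Let $\bar k$ list the ranks of its positions within the finite set of all positions that occur. Let $\beta(\bar u,\bar r)$ be the conjunction of
\begin{itemize}
\item the $r_j$ $(j<e)$ and the $g_j(u_\alpha)$ $(j<d,\ \alpha<N)$ are all distinct, and
\item $u_0<\dots<u_{N-1}\to P_{h,\bar k}(\bar\imath)$.
\end{itemize}

\noindent
{\bf (S3)} For each template, include the axiom $\forall\bar r\,\neg Q^N\bar u\,\beta(\bar u,\bar r)$.

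\medskip
This completes the definition of $\Sk(T)$. It has size $|T|+\aleph_0$. Since first order inconsistency is r.e., $\Sk(\{\psi\})$ is r.e.\ uniformly in $\psi$.

The following observation will be used in both directions.

\medskip\noindent
{\bf Fact:} Suppose that the blocks $r_j$ and $g_j(u_a)$, for $a<N$, are all distinct. Let $\alpha_0<\dots<\alpha_{N-1}$, and for each $a<N$ let $\xi_{a,0}<\dots<\xi_{a,N-1}$. Then the concatenation of the tuples $\bar c(u_a,\alpha_a,\xi_{a,b})$, for $a,b<N$, is similar to the concatenation of the tuples $\bar c(u_a,a,b)$.

\medskip\noindent
Indeed, comparisons in a root block depend only on the order of the $\alpha_a$. A private block belongs to a single row $a$, and comparisons in it depend only on the order of the $\xi_{a,b}$ for that $a$.

\subsection{From a skeleton to a model.}

{\bf Proof of Lemma \ref{stretch}:} Let $B$ be a $\sigma$-model of $\Sk(T)$. Choose infinite cardinals $\kappa_i<\kappa$, for $i\in B$, with supremum $\kappa$. By (S2) and first order compactness, there is a model $A$ of $T^*$ containing an array $(H_i:i\in B)$, with $H_i$ of order type $\kappa_i$, such that
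\begin{equation}\label{read}
A\models\varphi(\bar a)\iff B\models P_{\varphi,\bar k}(\bar\imath)\qquad\mbox{whenever $\bar a$ is similar to }((i_l,k_l))_l.
\end{equation}
Here we use that any finitely many positions in a block can be mapped into $\omega$ preserving order. Since $T^*$ has Skolem functions, we may assume that the array generates $A$. Then $|A|=\kappa$, and it remains to prove that $A$ is thin for $\Gamma$.

Suppose that $X$ has size $\kappa$ and is homogeneous for $\gamma(\bar x;\bar b)$, where $\gamma\in\Gamma$. Write $\bar b=\bar s(\bar a^*)$, with $\bar a^*$ from the array. For each $x\in X$ fix a representation $x=t(\bar a)$, where $\bar a$ is a tuple from the array beginning with $\bar a^*$. We extract a template in three steps.

\begin{description}
\item[ 1) ] {\it Inside the rows.} Choose regular cardinals $\mu_\alpha>\sigma$, for $\alpha<\sigma$, increasing with limit $\kappa$. Choose pairwise disjoint sets $X_\alpha\subseteq X$ with $|X_\alpha|=\mu_\alpha$. There are only $\sigma$ possibilities for a term together with a finite sequence of block indices. So we may assume that all elements of $X_\alpha$ use the same term $t_\alpha$ and the same sequence $\bar\imath^{\,\alpha}$ of blocks.

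Apply Lemma \ref{normal} to their positions. This gives distinct elements $t_\alpha(\bar a_{\alpha,\xi})\in X_\alpha$, for $\xi<\mu_\alpha$, and numbers $p^\alpha_l,q^\alpha_l$ describing the order of the positions within row $\alpha$.

\item[ 2) ] {\it The blocks.} The cardinal $\sigma$ is regular, uncountable, and larger than the number of terms. Keeping $\sigma$ many rows, we may assume that $t_\alpha=t$, $p^\alpha_l=p_l$ and $q^\alpha_l=q_l$ do not depend on $\alpha$. We may also assume that the ranges of the $\bar\imath^{\,\alpha}$ form a $\Delta$-system, with root $\{r_0,\dots,r_{e-1}\}$.

List the other blocks of row $\alpha$ without repetition. By (S1), this list is $(g_j(u_\alpha))_{j<d}$ for some $u_\alpha\in B$. We may assume that $d$, and the resulting labels of the coordinates, are the same for all rows.

Discard the rows with $\mu_\alpha\leq\kappa_{r_j}$ for some $j<e$; there are fewer than $\sigma$ of them. In a remaining row, a root coordinate cannot increase through $\mu_\alpha$ values. So its position $\zeta^\alpha_l$ does not depend on $\xi$. The elements of a row are distinct, so $d\geq1$. It follows that the $u_\alpha$ are distinct. Every element of $B$ has fewer than $\sigma$ predecessors and $\sigma$ is regular, so we may assume that the $u_\alpha$ increase with $\alpha$.

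\item[ 3) ] {\it Across the rows.} Apply Lemma \ref{normal}, with $\mu=\sigma$, to the tuples $(\zeta^\alpha_l)_l$, where $l$ ranges over the root coordinates. Keep only the resulting rows and renumber them. For root coordinates, replace $p_l,q_l$ by the numbers just obtained. The coordinates of $\bar a^*$ are the same in every row. So they are root coordinates, and their $p_l$ are even.
\end{description}

We now have a template. Let $\alpha_0<\dots<\alpha_{N-1}<\sigma$. Step 1 describes the order in the private blocks, and step 3 describes the order in the root blocks. Together with the Fact, they show that the concatenation of the $\bar a_{\alpha_a,b}$, for $a,b<N$, is similar to that of the $\bar c(u_{\alpha_a},a,b)$.

The elements $t(\bar a_{\alpha_a,b})$ are distinct members of $X$, so this concatenation satisfies $h$ in $A$. By (\ref{read}), the atom $P_{h,\bar k}(\bar\imath)$ in $\beta$ holds at $u_{\alpha_0},\dots,u_{\alpha_{N-1}},\bar r$. The distinctness clause of $\beta$ holds by step 2. Thus $\{u_\alpha:\alpha<\sigma\}$ is homogeneous for $\beta(\bar u,\bar r)$ in $B$, contrary to (S3). \hfill$\Box_{\ref{stretch}}$

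\subsection{From a model to a skeleton.}\label{source}

The next lemma is a form of the canonization lemma of [ErHaRa 65]. We include a proof because we need to keep every block and to control its size.

\begin{lemma}\label{canon}
Let $(H_i:i<\sigma)$ be an array in a structure whose vocabulary has size at most $\sigma$. Let $\chi_i$ be cardinals such that
$$\chi_i\geq\sigma+\sum_{j<i}|H_j|\qquad\mbox{and}\qquad|H_i|\geq\beth_\omega(\chi_i).$$
For each $m\geq1$ there is an $m$-indiscernible array $(K_i:i<\sigma)$ with $K_i\subseteq H_i$ and $|K_i|\geq\chi_i$.
\end{lemma}

\noindent
{\bf Proof:} We prove the following by induction on $k\leq m$. For every $r<\omega$ there are $K_i\subseteq H_i$, with $|K_i|\geq\beth_r(\chi_i)$, such that two similar tuples of length at most $m$ from $(K_i)$ have the same type whenever they agree outside the last $k$ blocks they meet. The case $k=0$ is trivial, and the case $k=m$ gives the lemma.

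Given $r$, take $(K_i)$ that works for $k$, with $|K_i|\geq\beth_{r+m+1}(\chi_i)$. Let $C$ consist of the first $m$ elements of each $K_j$, for $j<\sigma$. The set $D_i=C\cup\bigcup_{j<i}H_j$ has size at most $\chi_i$. So there are at most $2^{\chi_i}$ types over it. Apply the Erd\H os--Rado theorem
$$\beth_{m-1}(\mu)^+\to(\mu^+)^m_\mu,\qquad\mbox{with }\mu=\beth_{r+1}(\chi_i).$$
We get $K'_i\subseteq K_i$ of order type $\mu^+$, all of whose increasing $m$-tuples have the same type over $D_i$. The same then holds for shorter tuples.

Consider two similar tuples of length at most $m$ from $(K'_i)$ which agree outside their last $k+1$ blocks. Replace their parts in the last $k$ blocks by one and the same similar tuple from $C$. By the choice of $(K_i)$, this changes neither type. The new tuples differ in at most one block $i$, and their entries outside that block lie in $D_i$. So they have the same type. \hfill$\Box$

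\medskip
Let $\lambda$ be a singular strong limit cardinal of uncountable cofinality $\sigma$. Then $\lambda=\beth_\delta$, where $\cf(\delta)=\sigma$. Fix an infinite ordinal $\rho$ such that $\xi+\rho<\delta$ for all $\xi<\delta$. The value $\rho=\omega$ always qualifies. Choose a sequence $\langle\delta_i:i<\sigma\rangle$ cofinal in $\delta$, with $\beth_{\delta_0}\geq\sigma$ and with $\delta_j+\rho\leq\delta_i$ for $j<i$. Put $\lambda_i=\beth_{\delta_i}$.

In a structure $A$ of size $\lambda$, fix pairwise disjoint well-ordered sets $A_i$ of size $\beth_{\delta_i+\rho}$. For $\eta\leq\rho$, call an array $(H_i:i<\sigma)$ {\bf $\eta$-large} if $H_i\subseteq A_i$, with the induced order, and $|H_i|\geq\beth_{\delta_i+\eta}$ for every $i$. Note that $\sum_{j<i}|A_j|\leq\lambda_i$. For vocabularies of size at most $\sigma$, Lemma \ref{canon} with $\chi_i=\beth_{\delta_i+\eta}$ therefore gives:

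\medskip\noindent
$(*)$\quad Every $(\eta+\omega)$-large array has an $\eta$-large $m$-indiscernible subarray.

\medskip
Fix functions $g_j:\sigma\to\sigma$ as required by (S1), for instance from an enumeration of the finite sequences from $\sigma$. The {\bf skeleton} of an array $(H_i:i<\sigma)$ is the structure with universe $\sigma$, the usual order, these functions, and the intended relations $P_{\varphi,\bar k}$.

\begin{lemma}\label{axiom}
For each axiom $\theta$ of $\Sk(T)$ there are $m_0<\omega$ and finite sets $T_0\subseteq T^*$ and $\Gamma_0\subseteq\Gamma$ with the following property. Let $A$ be a model of $T_0$ of size $\lambda$ which is thin for $\Gamma_0$. Then the skeleton of any $1$-large $m_0$-indiscernible array in $A$ satisfies $\theta$ in the $\sigma$-interpretation. Indiscernibility is needed only for finitely many formulas, which depend on $\theta$.
\end{lemma}

\noindent
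{\bf Proof:} The axioms (S1) always hold.

An axiom of (S2) comes from an inconsistency which uses finitely many sentences of $\Ind(I)$. Choose $T_0$ and $m_0$ to cover these. Suppose that an assignment of distinct blocks satisfied $\Lambda$ in the skeleton. Interpret $c_{i,k}$ as the $k$th element of the block assigned to $i$. Then the inconsistent finite set would be true in $A$.

Now let $\theta$ be the axiom of (S3) given by a template. Take $\Gamma_0=\{\gamma\}$, and let $m_0$ be the number of variables of $h$. Suppose that $\theta$ fails in the skeleton of $(H_i)$. Then for some $\bar r$ there is a homogeneous set for $\beta(\bar u,\bar r)$, with increasing enumeration $\langle u_\alpha:\alpha<\sigma\rangle$. All the blocks $r_j$ and $g_j(u_\alpha)$ are distinct. Consequently the cardinals
$$\nu_\alpha=\min_{j<d}\lambda_{g_j(u_\alpha)}\qquad(\alpha<\sigma)$$
are unbounded in $\lambda$.

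The lexicographic order on $\omega\times\lambda_i\times\omega$ is a well-ordering of cardinality $\lambda_i<|H_i|$. Embed it into $H_i$. For $\alpha<\sigma$ and $\xi<\nu_\alpha$, these embeddings turn $\bar c(u_\alpha,\alpha,\xi)$ into a tuple $\bar a_{\alpha,\xi}$ from the array. (For the root blocks, recall that $\sigma\leq\lambda_0$.) By clause {\bf iv} in the definition of a template, $\bar b=\bar s(\bar a_{\alpha,\xi})$ does not depend on $\alpha$ or $\xi$.

Any set of at most $N$ pairs $(\alpha,\xi)$ with $\xi<\nu_\alpha$ extends to a grid $\{(\alpha_a,\xi_{a,b}):a,b<N\}$ of such pairs, arranged as in the Fact. We know that $\beta(u_{\alpha_0},\dots,u_{\alpha_{N-1}},\bar r)$ holds. By the Fact and indiscernibility, the tuples attached to this grid satisfy $h$. Since $N\geq2$, the elements $t(\bar a_{\alpha,\xi})$ are pairwise distinct. Since $N\geq n$, they form a homogeneous set for $\gamma(\bar x;\bar b)$. This set has size $\sum_\alpha\nu_\alpha=\lambda$, contradicting thinness. \hfill$\Box$

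\medskip\noindent
{\bf Proof of Lemma \ref{extract}:} Given finitely many axioms of $\Sk(T)$, take $m_0$, $T_0$ and $\Gamma_0$ that serve for all of them in Lemma \ref{axiom}. By hypothesis there is a model $A$ of $T_0$, of size $\lambda$, which is thin for $\Gamma_0$. Put $\rho=\omega$. The array $(A_i)$ is $(1+\omega)$-large. Apply $(*)$ to the reduct of $A$ to the finitely many relevant symbols. We get a $1$-large array with the required indiscernibility, and its skeleton satisfies the given axioms. \hfill$\Box_{\ref{extract}}$

\medskip\noindent
The proof of Theorem \ref{main} is now complete.

\section{Transfer between Singular Cardinals.}

Lemma \ref{stretch} makes no assumption on cardinal arithmetic. So skeletons also carry models from one singular cardinal to another, and the second cardinal need not be a strong limit.

\begin{corollary}\label{diamondtransfer}
Assume $\diamondsuit$. If a countable theory has a $\lambda$-model for some singular strong limit $\lambda$ of uncountable cofinality, then it has a $\kappa$-model for every singular $\kappa$ of cofinality $\omega_1$. In particular, it has an $\aleph_{\omega_1}$-model.
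\end{corollary}

\noindent
{\bf Proof:} Call the theory $T$. By Lemma \ref{extract}, the finite subsets of $\Sk(T)$ have $\cf(\lambda)$-models. By Theorem \ref{mm}, they have $\aleph_1$-models, and so does $\Sk(T)$. Apply Lemma \ref{stretch}. \hfill$\Box$

\medskip\noindent
If the cofinality is kept fixed and there is enough room below $\lambda$, no compactness hypothesis is needed. The next theorem applies, for example, to every singular $\lambda=\beth_\lambda$ of uncountable cofinality.

\begin{theorem}\label{transfer}
Let $\lambda=\beth_\delta$ be singular of uncountable cofinality $\sigma$, where $\xi+(2^\sigma)^+<\delta$ for all $\xi<\delta$. A theory of size less than $\sigma$ which has a $\lambda$-model has a $\kappa$-model for every singular $\kappa$ of cofinality $\sigma$.
\end{theorem}

\noindent
{\bf Proof:} Call the theory $T$. Let $A$ be a model of $T^*$ of size $\lambda$ which is thin for $\Gamma$. Use the notation of Section \ref{source}, with $\rho=(2^\sigma)^+$.

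The {\it $m$-skeleton\/} of an array is the reduct of its skeleton which omits the relations $P_{\varphi,\bar k}$ of arity greater than $m$. There are at most $2^\sigma$ possible $m$-skeletons. An $m$-indiscernible array has the same $m$-skeleton as each of its subarrays. Call an $m$-skeleton {\it good\/} if, for every $\eta<\rho$, it is the $m$-skeleton of some $\eta$-large $m$-indiscernible array. The unique $0$-skeleton is good.

Suppose that $B_m$ is a good $m$-skeleton. For each $\eta<\rho$, take an $(\eta+\omega)$-large $m$-indiscernible array with $m$-skeleton $B_m$. By $(*)$, shrink it to an $\eta$-large $(m+1)$-indiscernible array. Since $\rho$ is regular and greater than $2^\sigma$, one $(m+1)$-skeleton $B_{m+1}$ is obtained for unboundedly many $\eta$. It is good, and it expands $B_m$.

Let $B$ be the common expansion of all the $B_m$. Let $\theta\in\Sk(T)$, and choose $m$ at least as large as the number $m_0$ of Lemma \ref{axiom} and the arities of the relations in $\theta$. Then $B_m$ is the $m$-skeleton of a $1$-large $m$-indiscernible array, so it satisfies $\theta$. Hence $B$ is a $\sigma$-model of $\Sk(T)$, and Lemma \ref{stretch} applies. \hfill$\Box_{\ref{transfer}}$

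\medskip\noindent
For $Q^1$ alone, Keisler's theorem also transfers models from inaccessible cardinals to singular ones. That part of his theorem fails as soon as $Q^2$ is present. So the starting cardinal in Corollary \ref{diamondtransfer} has to be singular.

\begin{proposition}
There is a sentence, using only $Q^1$ and $Q^2$, which has a $\kappa$-model for an uncountable $\kappa$ if and only if $\kappa$ is regular.
\end{proposition}

\noindent
{\bf Proof:} The sentence describes a linear order $<$, a partial order $\sqsubseteq$, and a binary function $f$. It says that every element has fewer than $\kappa$ predecessors under $<$, that there are no $\kappa$ pairwise $\sqsubseteq$-incompatible elements, and that each $f(\cdot,y)$ sends distinct $<$-predecessors of $y$ to incompatible elements. For regular $\kappa$, the L\'evy collapse $\mathrm{Coll}(\omega,{<}\kappa)$ gives a model.

For singular $\kappa$, the initial segments of $<$ have sizes unbounded in $\kappa$. So $\kappa$ would be the least cardinal for which $\sqsubseteq$ has no antichain of that size. By the theorem of Erd\H os and Tarski [ErTa 43], that cardinal is never singular. \hfill$\Box$

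\medskip\noindent
By (\ref{val}), all singular strong limit cardinals of cofinality $\sigma$ have the same valid sentences when $\MM(\sigma)$ is countably compact. Theorem \ref{transfer} gives this in ZFC for the cardinals satisfying its hypothesis, but $\beth_{\omega_1}$ is not one of them.

\begin{problem}
Does ZFC prove that $\Val(\beth_{\omega_1})=\Val(\lambda)$ for every strong limit cardinal $\lambda$ of cofinality $\omega_1$?
\end{problem}

\bigskip\noindent
{\bf References.}
\begin{description}
\item[(AbSh 93)] {\sc Abraham, U., Shelah, S.} {\it A $\Delta^2_2$ well-order of the reals and incompactness of $L(Q^{MM})$}, Ann. Pure Appl. Logic 59 (1993), 1--32.
\item[(ErHaRa 65)] {\sc Erd\H os, P., Hajnal, A., Rado, R.} {\it Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. 16 (1965), 93--196.
\item[(ErTa 43)] {\sc Erd\H os, P., Tarski, A.} {\it On families of mutually exclusive sets}, Ann. of Math. 44 (1943), 315--329.
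\item[(Fu 64)] {\sc Fuhrken, G.} {\it Skolem-type normal forms for first-order languages with a generalized quantifier}, Fund. Math. 54 (1964), 291--302.
\item[(HaLaSh 93)] {\sc Hart, B., Laflamme, C., Shelah, S.} {\it Models with second order properties V: a general principle}, Ann. Pure Appl. Logic 64 (1993), 169--194.
\item[(Ke 68)] {\sc Keisler, H.J.} {\it Models with orderings}, in Logic, Methodology and Philosophy of Science III, North-Holland, 1968, 35--62.
\item[(MaMa 77)] {\sc Magidor, M., Malitz, J.} {\it Compact extensions of $L(Q)$ (part 1a)}, Ann. Math. Logic 11 (1977), 217--261.
\item[(Mo 65)] {\sc Morley, M.} {\it Omitting classes of elements}, in The Theory of Models, North-Holland, 1965, 265--273.
\item[(ShV\"a 06)] {\sc Shelah, S., V\"a\"an\"anen, J.} {\it Recursive logic frames}, Math. Logic Quart. 52 (2006), 151--164.
\end{description}

\end{document}
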